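\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{condition}{Condition (SUP)}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{rmq}{Remark}

\newcommand{\cC}{\mathbf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\mathsf{a}}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tp}{tp}

\title{A Criterion for Categories on which every\\Sheaf Topos is a Presheaf Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
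\maketitle

\begin{abstract}
Marquès characterized the small categories $\cC$ such that all Grothendieck topologies on all slices of $\cC$ are rigid. His conditions require the poset reflections of the slices to be Artinian. We remove this restriction and determine exactly when every subtopos of every slice of $[\cC^\op,\mathbf{Set}]$ is a presheaf topos. For Cauchy-complete $\cC$, this happens if and only if the poset reflections omit three explicit posets and every tower in $\cC$ is either pro-isomorphic to a tower of split epimorphisms or a subobject of a constant pro-object. We classify the Grothendieck topologies on these categories, and we recover the criterion for rigidity as the Artinian case.
\end{abstract}

Let $\cC$ be a small category and let $\PSh(\cC)=[\cC^\op,\mathbf{Set}]$. A Grothendieck topology $J$ on $\cC$ is \emph{rigid} if each object is covered by \emph{$J$-irreducible} objects, those with no covering sieve except the maximal one \cite[C2.2.18]{Joh}. The sheaves are then just the presheaves on the $J$-irreducible objects. All topologies are known to be rigid in the following cases:
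\begin{enumerate}[label=(C\arabic*)]
\item Finite Cauchy-complete categories \cite[C2.2.21]{Joh}, \cite{KL}.
\item Categories with (split epi, split mono) factorizations and finite subobject posets \cite[Cor.~3.3]{Men}.
\item Artinian posets \cite[Thm.~2.12]{Lin}, and more generally the opposites of noetherian EI categories \cite[Thm.~5.7]{DLL}.
\end{enumerate}
Marquès \cite{Mar} calls $\cC$ \emph{stably universally rigid} if all topologies on all slices $\cC_{/X}$ are rigid, and he characterizes this property exactly. He points out that it makes every subtopos of every slice of $\PSh(\cC)$ a presheaf topos.

That conclusion also holds for many categories with non-rigid topologies. The simplest is the additive monoid $\NN$: the only non-trivial subtopos of $\NN$-sets is the topos of $\ZZ$-sets, and $\ZZ$ appears as a pro-object of the category rather than as an object. We say that $\cC$ is \emph{universally of presheaf type} if every subtopos of $\PSh(\cC)$ is equivalent to a presheaf topos, and \emph{stably} so if this holds for all the slices $\cC_{/X}$.

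This paper characterizes the stable property (Theorem~\ref{thm:main}), and with it the Grothendieck toposes in which all subtoposes of all slices are presheaf toposes. The description of topologies by full subcategories extends to this whole range, once certain pro-objects are added to $\cC$ (Theorem~\ref{thm:class}). Marquès's criterion is the case where nothing has to be added (Corollary~\ref{cor:rigid}). The finiteness assumption in (C2) and the chain condition on posets in (C3) are replaced by a necessary and sufficient condition (Corollaries~\ref{cor:fact} and~\ref{cor:ex}). We do not characterize the unsliced property for general categories. Example~\ref{ex:unsliced} shows that no condition on slices and endomorphism monoids can do so.

\begin{rmq}
Besides \cite{Mar}, the closest earlier work is the following. Caramello \cite[\S6.4.1]{Car} shows that, over a Cauchy-complete category, a subtopos which is a presheaf topos is essential exactly when its topology is rigid. For posets, Hemelaer \cite{Hem} describes the topologies with enough points by spaces of filters, and Ávila, Bezhanishvili, Morandi and Zaldívar \cite{ABMZ} show that the infinite binary tree is the only obstruction to spatiality of the frame of nuclei. Our order-theoretic lemmas use the same kind of filter arguments. Supercompactly generated toposes, which serve here as an intermediate step, are studied by Rogers \cite{Rog}.
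\end{rmq}

\paragraph{Notations} We write $gf$ for $g\circ f$, which is opposite to the convention of \cite{Mar}. Objects of $\cC$ are identified with representable presheaves and with constant pro-objects. Sheafification is denoted by $\sh$. We use the axiom of choice.

\section{A characterization of stable universal presheaf type}

For $X\in\cC$, let $P_X$ be the poset of principal sieves $\im(f)$, where $f:Y\to X$. It is the poset reflection of $\cC_{/X}$, and its down-sets are the sieves on $X$. A poset \emph{contains} another one if the latter is isomorphic to a subset with the induced order.

Consider elements $x_0>x_1>\cdots$ and $y_0,y_1,\dots$ such that $y_n<x_k$ exactly when $k\le n$, and no $x_k$ is below any $y_n$. We call this poset the \emph{comb} if the $y_n$ are pairwise incomparable, and the \emph{ladder} if $y_0>y_1>\cdots$.

A \emph{tower} is a diagram $X_0\leftarrow X_1\leftarrow\cdots$, viewed as an object of the category $\Pro(\cC)$ of pro-objects. It is \emph{split} if it is isomorphic in $\Pro(\cC)$ to a tower of split epimorphisms. A pro-object is \emph{bounded} if it has a monomorphism in $\Pro(\cC)$ to an object of $\cC$. For instance, a tower of degeneracies in the simplex category is split, and every tower of monomorphisms is bounded.

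\begin{condition}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item No $P_X$ contains the chain $\QQ$, the comb or the ladder.
\item Every tower in $\cC$ is split or bounded.
\end{enumerate}
\end{condition}

Cauchy completion does not change $\PSh(\cC)$, so the next theorem applies to all presheaf toposes.

\begin{thm}\label{thm:main}
For a small Cauchy-complete category $\cC$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\cC$ is stably universally of presheaf type.
\item $\cC$ satisfies (SUP).
\item For every presheaf $A$, every subtopos of $\PSh(\cC)_{/A}$ is a presheaf topos.
\end{enumerate}
\end{thm}

A \emph{filter} in a poset is a non-empty, downward directed up-set. If $p$ is a pro-object, the \emph{type} of a morphism $x:p\to X$ is the filter
\[\tp(x)=\{\im(f)\in P_X \mid x\text{ factors through }f\}.\]
We call $p$ \emph{Mittag-Leffler} if all these types are principal. For a tower, this means that for each $n$ the sieves $\im(X_m\to X_n)$ are eventually constant in $m$.

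Let $\cC^\sharp\subseteq\Pro(\cC)$ be the replete full subcategory consisting of the objects of $\cC$ and the pro-objects which are \emph{not} Mittag-Leffler. A full subcategory $\Delta\subseteq\cC^\sharp$ is \emph{closed} if it contains every object of $\cC^\sharp$ that is a limit in $\Pro(\cC)$ of a small cofiltered diagram in $\Delta$. Recall that the pro-objects of $\cC$ are the points of $\PSh(\cC)$.

\begin{thm}\label{thm:class}
Let $\cC$ be Cauchy-complete and satisfy (SUP). Sending a subtopos of $\PSh(\cC)$ to its points in $\cC^\sharp$ gives an order isomorphism between the subtoposes and the closed subcategories of $\cC^\sharp$. Each subtopos is the presheaf topos on a full subcategory of $\cC^\sharp$, namely that of its essential points.
\end{thm}

For the monoid $\NN$, the category $\cC^\sharp$ has two objects up to isomorphism, $\NN$ and $\ZZ$, and three closed subcategories. When every $P_X$ is Artinian, we have $\cC^\sharp\simeq\cC$ and we obtain the following statement. Condition (d) is (SUR1) of \cite{Mar}, and its equivalence with (a) is due to Marquès.

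\begin{cor}\label{cor:rigid}
For a small category $\cC$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\cC$ is stably universally rigid.
\item Every tower in $\cC$ is split.
\item $\cC$ is Cauchy-complete, satisfies (SUP), and every $P_X$ is Artinian.
\item Every $P_X$ is Artinian, and each of its elements has a generator $f$ such that $\im(fr)=\im(f)$ holds only when $r$ is a split epimorphism.
\end{enumerate}
\end{cor}

In the presence of factorizations, only the order-theoretic condition remains.

\begin{cor}\label{cor:fact}
Suppose that each morphism of $\cC$ is a split epimorphism followed by a monomorphism. Then $\cC$ is stably universally of presheaf type if and only if none of its subobject posets contains $\QQ$, the comb or the ladder.
\end{cor}

\begin{cor}\label{cor:ex}
A poset is universally of presheaf type if and only if it contains none of $\QQ$, the comb and the ladder. For a regular monoid $M$, all subtoposes of all slices of the topos of right $M$-sets are presheaf toposes if and only if the poset of principal right ideals of $M$ contains none of the three.
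\end{cor}

\begin{proof}
The slices of a poset give open subtoposes of its presheaf topos, so by Theorem~\ref{thm:main} the stable and unsliced properties agree for posets. Each of the three forbidden posets embeds in one of its own principal down-sets, so Corollary~\ref{cor:fact} gives the first claim.

In the Cauchy completion of $M$, every $f$ satisfies $fgf=f$ for some $g$. Splitting $gf=sr$ gives $f=(fs)r$, where $fs$ has the retraction $rg$. The subobject posets are principal down-sets of the poset of principal right ideals, and one of them is the whole poset. Apply Corollary~\ref{cor:fact} and Theorem~\ref{thm:main}.
\end{proof}

Thus the criterion holds for all chains not containing $\QQ$, for the bicyclic monoid, and for the positive cone of $\ZZ^n$ with the lexicographic order. It fails for the additive monoids $\NN^2$ and $\QQ_{\ge0}$.

\section{The proof}

We first recall some standard facts on points of toposes; see \cite{Joh}.

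A pro-object $p=(X_i)$ has the inverse image functor $p^*A=\operatorname{colim}_i A(X_i)$, so that $p^*X=\Hom(p,X)$. Morphisms $\alpha:r\to p$ correspond to natural transformations $p^*\to r^*$, which we write $\xi\mapsto\xi\alpha$. We say that $p$ is a point of the subtopos $\cF$ if $p^*$ factors through $\sh:\PSh(\cC)\to\cF$. The points of $\cF$ are closed under cofiltered limits in $\Pro(\cC)$. A class $\Delta$ of pro-objects lies in a smallest subtopos $\cF_\Delta$. Its covering sieves are the $S\subseteq X$ with $p^*S=p^*X$ for all $p\in\Delta$, and these functors $p^*$ are jointly conservative on $\cF_\Delta$.

An object $U$ of $\cF$ is \emph{supercompact} if every epimorphic family with codomain $U$ contains an epimorphism. It is \emph{irreducible} (that is, indecomposable projective) if every such family contains a split epimorphism. An irreducible $Q$ determines a point $q$ of $\cF$ by $q^*=\Hom(Q,\sh-)$. These are the \emph{essential} points of $\cF$, and $\Hom(r,q)\cong r^*Q$ for every point $r$ of $\cF$. The topos $\cF$ is a presheaf topos if and only if its irreducible objects generate it. In that case it is the presheaf topos on them, its essential points are jointly conservative, and each point $p$ is the cofiltered limit of the essential points $q$, indexed by the pairs $(Q,\xi)$ with $\xi\in p^*Q$.

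We have $\Pro(\cC_{/X})\simeq\Pro(\cC)_{/X}$. Slicing preserves Cauchy-completeness and does not change the posets $P_Y$. Finally, for $y:p\to Y$, the definition of types gives:
\begin{itemize}
\item $y\in p^*S$ if and only if $\tp(y)$ meets the sieve $S$;
\item $\tp(y)\subseteq\tp(y\alpha)$ for every $\alpha:r\to p$;
\item for $g:Y\to X$, the filter $\tp(gy)$ is generated by $g_!\tp(y)$, where $g_!\im(h)=\im(gh)$.
\end{itemize}

We begin with one lemma on towers and one on posets. The projections of a tower are denoted by $\pi_n$.

\begin{lem}\label{lem:split}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item In any category, a tower $p$ is split if and only if every morphism from $p$ to an object factors through a split epimorphism of pro-objects $p\to Z$, with $Z$ an object.
\item If $p$ is a Mittag-Leffler tower in $\cC$ and the type of $\rho:p\to Z$ contains only the maximal sieve, then $\rho$ is a split epimorphism.
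\end{enumerate}
\end{lem}

\begin{proof}
Write $p=(X_n)$.

(a) In a tower of split epimorphisms, composing sections gives a section of each projection. This proves one direction. Conversely, put $n_0=0$. Given $n_k$, factor $\pi_{n_k}=b_k\rho_k$ with $\rho_k:p\to Z_k$ a split epimorphism. Choose $n_{k+1}>n_k$ and a representative $c_k:X_{n_{k+1}}\to Z_k$ of $\rho_k$ such that $b_kc_k$ is the transition map. The maps $c_kb_{k+1}:Z_{k+1}\to Z_k$ form a tower isomorphic to $p$. They are split epimorphisms because $c_kb_{k+1}\rho_{k+1}=\rho_k$.

(b) Represent $\rho$ by compatible maps $\rho_n:X_n\to Z$ for large $n$. The set $T_n$ of sections of $\rho_n$ is non-empty. The image of $T_m$ in $T_n$ consists of the sections lying in $\im(X_m\to X_n)$, so it is eventually constant in $m$. Hence $\lim T_n$ is non-empty, and its elements are sections of $\rho$.
\end{proof}

A \emph{cut} of a filter $\varphi$ is an element $c\in\varphi$ such that every $y\le c$ either belongs to $\varphi$ or is a lower bound of $\varphi$. Any element of $\varphi$ below a cut is again a cut.

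\begin{lem}\label{lem:cut}
In a poset containing neither the comb nor the ladder:
\begin{enumerate}[label=(\alph*)]
\item every filter has a cut;
\item a filter containing a cut of $\varphi$ is comparable with $\varphi$ under inclusion;
\item if $\psi\subsetneq\varphi$ are filters, then $\varphi\setminus\psi$ contains a lower bound of $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $\varphi$ has no cut, and pick $x_0\in\varphi$. Given $x_n\in\varphi$, choose $y_n\le x_n$ which is neither in $\varphi$ nor a lower bound of it. Then choose $x_{n+1}\le x_n$ in $\varphi$ with $y_n\not\le x_{n+1}$. We have $y_n<x_k$ exactly when $k\le n$. No $x_k$ is below $y_n$, since $y_n\notin\varphi$. For $n<k$ we have $y_n\not\le y_k$, since $y_k\le x_k$. By Ramsey's theorem, some subsequence of $(y_n)$ is an antichain or is strictly decreasing. This gives a comb or a ladder.

(b) Suppose that $\psi$ contains a cut $c$ of $\varphi$ and $\psi\not\subseteq\varphi$. There is $z\in\psi\setminus\varphi$ with $z\le c$. It is a lower bound of $\varphi$, so $\varphi\subseteq\psi$.

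(c) Take an element of $\varphi\setminus\psi$ below a cut of $\psi$.
\end{proof}

The next three lemmas show that (SUP) is sufficient. Fix a subtopos $\cF=\Sh(\cC,J)$.

\begin{lem}\label{lem:super}
If $\cC$ satisfies (SUP)(i), then each $\sh X$ is a union of supercompact subobjects.
\end{lem}

\begin{proof}
The subobjects of $\sh X$ are the $J$-closed down-sets of $P_X$. Let $\Phi$ be the set of filters of $P_X$ whose complement is $J$-closed, with the topology generated by the sets $[x]=\{\varphi\in\Phi\mid x\in\varphi\}$.

Let $S$ be $J$-closed and $x\notin S$. By Zorn's lemma, there is a maximal filter $\varphi$ among those containing $x$ and disjoint from $S$. Let $c$ be a cut of $\varphi$. By maximality, a lower bound of $\varphi$ outside $S$ belongs to $\varphi$. So each $y\le c$ lies in exactly one of $\varphi$ and $S$, and therefore
\[P_X\setminus\varphi=\{z\mid{\downarrow}z\cap{\downarrow}c\subseteq S\}.\]
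This is the Heyting implication ${\downarrow}c\Rightarrow S$, which is $J$-closed because $S$ is. Thus $\varphi\in\Phi$. It follows that $S\mapsto\{\varphi\in\Phi\mid\varphi\text{ meets }S\}$ is an order embedding of the subobjects of $\sh X$ into the open sets of $\Phi$. It is onto, because a member of $\Phi$ meets a down-set if and only if it meets its $J$-closure.

If a point of $\Phi$ has a smallest open neighborhood, that open set is supercompact. Let $A$ be the complement of the union of all such neighborhoods. We suppose that $A\ne\emptyset$ and embed $\QQ$ in $P_X$. Write $b\prec x$ if there is $\varphi\in A$ such that $x\in\varphi$, $b\notin\varphi$ and $b$ is a lower bound of $\varphi$. This implies $b<x$.

Let $x\in\varphi\in A$, and take a cut $c\le x$ of $\varphi$. As $[c]$ is not the smallest neighborhood of $\varphi$, some $\psi\in[c]$ does not contain $\varphi$. By Lemma~\ref{lem:cut}(b), $\psi\subsetneq\varphi$, and $\psi\in A$ since $A$ is closed in $\Phi$. Lemma~\ref{lem:cut}(c) now gives $z\in\varphi$ with $z\prec x$. So the relation $\prec$ is non-empty. Moreover, if $\varphi$ witnesses $b\prec x$, then $b\prec z\prec x$. Repeated interpolation produces a chain indexed by the dyadic rationals in $[0,1]$, contrary to (SUP)(i).
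\end{proof}

A \emph{cell} is a pair $(X,U)$ with $X\in\cC$ and $U\subseteq\sh X$ supercompact. A \emph{refinement} $(Y,V)\to(X,U)$ is a morphism $g:Y\to X$ of $\cC$ such that $\sh g$ factors through $U$ and the induced map $V\to U$ is an epimorphism. Refinements compose.

\begin{lem}\label{lem:tower}
Let $g_n:(X_{n+1},U_{n+1})\to(X_n,U_n)$ be refinements, for $n\in\NN$. If the tower $p=(X_n)$ is split or bounded, then $(U_n)$ is a split tower in $\cF$.
\end{lem}

\begin{proof}
The factorizations $\sh X_{n+1}\to U_n\to\sh X_n$ show that $(U_n)\cong(\sh X_n)$ as pro-objects of $\cF$. This settles the case where $p$ is split.

If $p$ is bounded, then $\pi_n:p\to X_n$ is monic for all large $n$. We show that, for such $n$, the epimorphism $U_{n+1}\to U_n$ is monic, hence invertible. Let $S_k$ be the closed sieve on $X_k$ corresponding to $U_k$. The maps $S_{k+1}\to S_k$ are locally surjective.

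If $U_{n+1}\to U_n$ is not monic, there are $u_0,v_0:W_0\to X_{n+1}$ in $S_{n+1}$ with $g_nu_0=g_nv_0$ and $\sh u_0\neq\sh v_0$. Suppose that we have constructed $u_k,v_k:W_k\to X_{n+1+k}$ in $S_{n+1+k}$ which induce distinct maps $\sh W_k\to\sh X_{n+1}$. The morphisms $w$ such that $u_kw$ and $v_kw$ both lift to $S_{n+2+k}$ cover $W_k$. For at least one of them, say $w:W_{k+1}\to W_k$, the two induced maps to $\sh X_{n+1}$ remain distinct. Let $u_{k+1},v_{k+1}$ be lifts for this $w$.

We obtain a tower $r=(W_k)$ and morphisms $u,v:r\to p$ with $\pi_nu=\pi_nv$ and $\pi_{n+1}u\ne\pi_{n+1}v$. This is impossible since $\pi_n$ is monic.
\end{proof}

\begin{lem}\label{lem:suff}
If $\cC$ satisfies (SUP), then $\cF$ is a presheaf topos.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:super}, it suffices to show that for each cell $(X_0,U_0)$, the object $U_0$ is a quotient of an irreducible object.

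\emph{Step 1. Given a cell $(X,U)$ and an epimorphic family $(A_i\to U)$, there is a refinement $(Y,V)$ such that $V\to U$ factors through some $A_i$.} The maps $\sh g:\sh Y\to U$, with $g$ in $\cC$, that factor through some $A_i$ form an epimorphic family. As $U$ is supercompact, one of them is an epimorphism. By Lemma~\ref{lem:super} and supercompactness again, some supercompact $V\subseteq\sh Y$ maps onto $U$.

Call a refinement \emph{thin} if $V\to U$ factors through a member of every epimorphic family with codomain $U$.

\emph{Step 2. Every cell has a thin refinement.} Suppose that $(X_0,U_0)$ has none, and let $(X_1,U_1)$ be any refinement. Given $(X_n,U_n)$ with $n\geq1$, choose an epimorphic family on $U_0$ through no member of which $U_n\to U_0$ factors. Pull it back to $U_n$, and let $(X_{n+1},U_{n+1})$ be given by Step~1. Then $U_n\to U_0$ does not factor through $U_{n+1}\to U_0$.

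By Lemmas~\ref{lem:tower} and~\ref{lem:split}(a), the projection $\pi_0$ of the tower $u=(U_n)$ factors as
\begin{equation}\label{eq:fact}
u\xrightarrow{\ \rho\ }Z\xrightarrow{\ b\ }U_0,\qquad\text{with }Z\in\cF\text{ and }\rho\sigma=\id_Z\text{ for some }\sigma:Z\to u.
\end{equation}
For large $n$, the map $U_n\to U_0$ factors through $b$. But $b=\pi_0\sigma$ factors through $U_{n+1}\to U_0$, a contradiction.

\emph{Step 3.} By Step~2, there is a tower of thin refinements starting at $(X_0,U_0)$. It also admits a factorization \eqref{eq:fact}. The map $b$ is an epimorphism, since some $U_n\to U_0$ factors through it. If $\rho_n:U_n\to Z$ represents $\rho$, then $\id_Z$ is the composite
\[Z\xrightarrow{\ \pi_{n+1}\sigma\ }U_{n+1}\longrightarrow U_n\xrightarrow{\ \rho_n\ }Z.\]
Pull back any epimorphic family on $Z$ along $\rho_n$. Thinness of the middle arrow shows that $\id_Z$ factors through a member of the family. So $Z$ is irreducible.
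\end{proof}

We turn to necessity, starting with the forbidden posets.

\begin{lem}\label{lem:forbidden}
If $P_X$ contains $\QQ$, the comb or the ladder, then some subtopos of $\PSh(\cC_{/X})$ is not a presheaf topos. If $P_X$ is not Artinian, then some topology on $\cC_{/X}$ is not rigid.
\end{lem}

\begin{proof}
For $Y\in\cC_{/X}$, let $|Y|\in P_X$ be the image of its structure map. Let $\Phi$ be any set of filters of $P_X$. Declare that a sieve $S$ covers $Y$ if, whenever $h:Y'\to Y$ and $|Y'|\in\varphi\in\Phi$, there is $h':Y''\to Y'$ with $hh'\in S$ and $|Y''|\in\varphi$. The axioms of a Grothendieck topology are immediate.

Subterminal presheaves on $\cC_{/X}$ are down-sets $V\subseteq P_X$, and the closure of $V$ consists of the $x$ such that every $\varphi\in\Phi$ containing $x$ meets $V$. So the subterminal sheaves correspond to the open sets of $\Phi$, with the sets $[x]$ as a basis. In a presheaf topos, the terminal object is a union of supercompact subobjects. A supercompact open set is the smallest neighborhood of one of its points, namely of any point outside the union of its proper open subsets. It is thus enough to find $\Phi$ which is not covered by smallest neighborhoods.

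Given a comb or a ladder, let $\Phi$ consist of the principal filters ${\uparrow}y_n$ and the filter $\varphi$ generated by the $x_n$. Since $\varphi\notin[y_n]$, a smallest neighborhood of ${\uparrow}y_n$ does not contain $\varphi$. The point $\varphi$ has no smallest neighborhood, because the sets $[x_n]$ form a strictly decreasing basis of its neighborhoods.

Given a copy of $\QQ$, let $\Phi$ consist of the filters $\varphi_t$ generated by the rationals $s>t$, for $t\in\mathbb{R}$. The sets $[s]$ with $s>t$ form a basis of neighborhoods of $\varphi_t$ with no least member. So no point has a smallest neighborhood.

For the second claim, take $\Phi=\{\varphi\}$ with $\varphi$ non-principal. If $|Y|\notin\varphi$, the empty sieve covers $Y$. Otherwise choose $z<|Y|$ in $\varphi$; the morphisms $Y'\to Y$ with $|Y'|\le z$ form a non-maximal covering sieve. So there is no irreducible object, although the empty sieve does not cover the terminal object.
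\end{proof}

The following lemma is essentially known \cite{KL}, \cite[\S6.4.1]{Car}.

\begin{lem}\label{lem:ess}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\cC$ is Cauchy-complete and $p$ is a Mittag-Leffler pro-object, then every essential point of $\cF_{\{p\}}$ is isomorphic to an object of $\cC$.
\item If $\Sh(\cC,J)$ is a presheaf topos whose essential points are isomorphic to objects of $\cC$, then $J$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each $X$ has a least covering sieve $I_X$, the union of the least elements of the filters $\tp(x)$ for $x:p\to X$. The plus construction is then $A^+(X)=\Hom(I_X,A)$, so $\sh$ preserves all limits. For irreducible $Q$, the functor $\Hom(Q,\sh-)$ therefore preserves limits and colimits. It is represented by an irreducible presheaf, which is a retract of a representable and hence representable.

(b) An object $Z$ which is a point of $\Sh(\cC,J)$ is $J$-irreducible, since $\id_Z\in Z^*S$ for every sieve $S$ covering $Z$. Let $S$ be the sieve on $X$ generated by the morphisms from essential points. Then $Z^*S=Z^*X$ for every essential point $Z$. These points are jointly conservative, so $S$ covers $X$.
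\end{proof}

The two alternatives in (SUP)(ii) come from the next two lemmas. The first parallels the theorem of Raynaud and Gruson \cite{RG} that countably generated flat Mittag-Leffler modules are projective.

\begin{lem}\label{lem:ML}
Suppose that $\cC$ is Cauchy-complete and stably universally of presheaf type, or that $\cC$ is stably universally rigid. Then every Mittag-Leffler tower $p$ is split.
\end{lem}

\begin{proof}
Let $x:p\to X$. Regard $p$ as a pro-object of $\cC_{/X}$, and let $J$ be the topology of $\cF_{\{p\}}\subseteq\PSh(\cC_{/X})$. It is rigid, by Lemma~\ref{lem:ess} or by hypothesis. As the subtopos has a point, there is a $J$-irreducible object $Z\in\cC_{/X}$. The sieve of morphisms to $Z$ that are not split epimorphisms does not cover. So there is $\rho:p\to Z$ over $X$ whose type contains only the maximal sieve. By Lemma~\ref{lem:split}(b), $\rho$ is a split epimorphism. As $x$ was arbitrary, Lemma~\ref{lem:split}(a) applies.
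\end{proof}

\begin{lem}\label{lem:nonML}
Let $\cC$ be stably universally of presheaf type, let $p$ be a pro-object, and let $x:p\to X$ have a non-principal type $\varphi$. Then:
\begin{enumerate}[label=(\alph*)]
\item $p$ is bounded;
\item every morphism $r\to X$ in $\Pro(\cC)$ whose type contains $\varphi$ factors through $x$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:forbidden}, (SUP)(i) holds. We work over $X$, and write $\tp(r)$ for the type of the structure map of a pro-object $r$ of $\cC_{/X}$.

Let $\alpha:r\to r'$ be a morphism over $X$ with $\tp(r)=\tp(r')=\varphi$. We claim that $\tp(y)=\tp(y\alpha)$ for every object $g:Y\to X$ and every $y:r'\to Y$ over $X$. Otherwise, by Lemma~\ref{lem:cut}(c), $\tp(y\alpha)$ contains a lower bound $z$ of $\tp(y)$. Then $g_!z$ belongs to $\tp(r)=\varphi$ and is a lower bound of $\tp(r')=\varphi$, so $\varphi$ is principal. This proves the claim. Consequently, for presheaves $B\subseteq A$ on $\cC_{/X}$ and $\xi\in r'^*A$,
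\begin{equation}\label{eq:reflect}
\xi\alpha\in r^*B\quad\Longrightarrow\quad\xi\in r'^*B.
\end{equation}
Indeed, factor $\xi$ as $r'\to Y\to A$, pull $B$ back to a sieve on $Y$, and apply the claim.

Each $c\in\varphi$ is a subterminal object of $\PSh(\cC_{/X})$. Let $\cF$ be the intersection of the corresponding open subtoposes. Its points are the $r$ with $\tp(r)\supseteq\varphi$. By hypothesis $\cF$ is a presheaf topos, so $p$ is a cofiltered limit of essential points $q$ of $\cF$. Each of these satisfies $\varphi\subseteq\tp(q)\subseteq\tp(p)=\varphi$.

Let $h:Q'\to Q$ be any morphism between irreducible objects whose points $q',q$ have type $\varphi$. Apply \eqref{eq:reflect} to the induced morphism $q'\to q$, to $\xi=\id_Q$ and to the image $B$ of $h$ in $\cF$. We get $B=Q$. So $h$ is an epimorphism, and it has a section. By the same argument the section is an epimorphism, and so $h$ is invertible. All transition maps in the cofiltered diagram are therefore invertible, and $p$ is itself an essential point of $\cF$.

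Let $Q$ be the corresponding irreducible object, with universal element $\xi\in p^*Q$. For every point $r$ of $\cF$, the map $\alpha\mapsto\xi\alpha$ is a bijection from the morphisms $r\to p$ over $X$ to $r^*Q$.

(a) Factor $\xi$ through some $y:p\to Y$ with $Y\in\cC_{/X}$. Let $\alpha,\beta:r\to p$ be morphisms of $\Pro(\cC)$ with $y\alpha=y\beta$. Then $x\alpha=x\beta$, and this structure map makes $r$ a point of $\cF$. Since $\xi\alpha=\xi\beta$, we have $\alpha=\beta$. So $y$ is monic.

(b) The image of $Q\to1$ in $\cF$ is a closed down-set of $P_X$. It meets $\varphi$, since $p^*Q\neq\emptyset$. Every element of $\varphi$ is dense for the topology of $\cF$, so $Q\to1$ is an epimorphism. Hence $r^*Q\ne\emptyset$ for every point $r$ of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:forbidden}, \ref{lem:ML} and~\ref{lem:nonML}(a) give (a)$\Rightarrow$(b). Taking $A$ representable gives (c)$\Rightarrow$(a).

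For (b)$\Rightarrow$(c), we have $\PSh(\cC)_{/A}\simeq\PSh(\cC_{/A})$, where $\cC_{/A}$ is the category of elements. By Lemma~\ref{lem:suff}, it suffices to check (SUP) for $\cC_{/A}$. Its slices are slices of $\cC$, which gives (i). A tower in $\cC_{/A}$ has an underlying tower $p$ in $\cC$ and determines an element of $p^*A$. If a projection of $p$ is monic, it is also monic in $\Pro(\cC_{/A})$, because the functor to $\Pro(\cC)$ is faithful. If $p$ is isomorphic to a tower of split epimorphisms, the element of $p^*A$ lifts a tail of that tower, together with the isomorphism, to $\cC_{/A}$. A section of a morphism over $A$ is again over $A$, so the lifted tower is split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\cF$ be a subtopos. It is the presheaf topos on its essential points. If such a point $q$ is Mittag-Leffler, it is also essential in the smaller subtopos $\cF_{\{q\}}$, so it is isomorphic to an object of $\cC$ by Lemma~\ref{lem:ess}(a). Thus all essential points lie in $\cC^\sharp$. The points of $\cF$ in $\cC^\sharp$ form a closed subcategory, and $\cF$ is the smallest subtopos containing them. So the map in the statement is an order embedding.

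For surjectivity, let $\Delta$ be closed and put $\cF=\cF_\Delta$. It suffices to prove that each essential point $q$ of $\cF$ is a retract of an object of $\Delta$. Indeed, a retract is the limit of the tower of the corresponding idempotent, so that $q\in\Delta$, and every point of $\cF$ is a cofiltered limit of essential points.

The irreducible object $Q$ corresponding to $q$ has a largest proper subobject $M$. By joint conservativity, there are $p\in\Delta$ and $\xi\in p^*Q\setminus p^*M$. Any morphism $A\to Q$ of $\cF$ along which $\xi$ lifts to $p^*A$ is an epimorphism, hence split.

Write $\xi=ex$ with $x:p\to X$ and $e:\sh X\to Q$. A section $s:Q\to\sh X$ of $e$ is an element of $q^*X=\Hom(q,X)$. It is enough to find a section of the form $s=x\sigma$ with $\sigma:q\to p$, for then $\sigma$ is a section of $\xi:p\to q$. If $p$ is isomorphic to an object of $\cC$, we take $x$ invertible and any section works.

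Otherwise some $x_0:p\to X_0$ has a non-principal type. Choose $x$ so that $x_0$ factors through it as well. Then $\varphi=\tp(x)$ is non-principal. By Lemma~\ref{lem:nonML}(b), we only need a section $s$ with $\tp(s)\supseteq\varphi$. Let $\im(g)$ be a cut of $\varphi$. As $\xi$ lifts along $e\circ\sh g$, this morphism is split, so $e$ has a section $s$ with $\im(g)\in\tp(s)$. By Lemma~\ref{lem:cut}(b), we are done unless $\tp(s)\subseteq\varphi$.

In that case, let $S$ be the closed sieve on $X$ corresponding to the subobject $s:Q\to\sh X$. The filter $\tp(s)$ meets $S$, so $\varphi$ does too. Hence $x=s\xi'$ for some $\xi'\in p^*Q$, and applying $e$ gives $\xi'=\xi$. For $z\in\varphi$, the subobject $B=s^{-1}(\sh z)$ of $Q$ then satisfies $\xi\in p^*B$. So $B=Q$, which means that $z\in\tp(s)$. Thus $\tp(s)\supseteq\varphi$ in this case too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
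(a)$\Rightarrow$(b). By Lemma~\ref{lem:forbidden}, each $P_X$ is Artinian. So every tower is Mittag-Leffler, and Lemma~\ref{lem:ML} applies.

(b)$\Rightarrow$(c). Split towers are Mittag-Leffler, whereas a strictly decreasing sequence in $P_X$ yields a tower that is not. So each $P_X$ is Artinian, and (SUP) follows. The tower $p$ of an idempotent on $X$ splits that idempotent in $\Pro(\cC)$. The monomorphism $p\to X$ factors through a split epimorphism $p\to Z$, which must be invertible. So the idempotent splits in $\cC$.

(c)$\Rightarrow$(a). Condition (c) passes to slices, as in the proof of Theorem~\ref{thm:main}, and it implies that all pro-objects are Mittag-Leffler. Apply Theorem~\ref{thm:class} and Lemma~\ref{lem:ess}(b) to each slice.

(d)$\Rightarrow$(b). Let $p$ be a tower and $x:p\to X$. Choose a generator $f$ of the least element of $\tp(x)$ as in (d), and write $x=f\rho$. If $\im(r)\in\tp(\rho)$, then $\im(fr)=\im(f)$, so $r$ is a split epimorphism. By Lemma~\ref{lem:split}, $p$ is split.

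(b) and (c)$\Rightarrow$(d). Given $f_0:Y_0\to X$, choose a split monomorphism $s:Y\to Y_0$ with $\im(f_0s)=\im(f_0)$ and with $\im(s)$ minimal. Put $f=f_0s$. Since idempotents split, the only idempotent $e$ with $fe=f$ is $\id_Y$. Suppose that $\im(fr)=\im(f)$, so that $fu=f$ for some $u=rt$. Let $p$ be the tower whose maps all equal $u$. Factor $\pi_0=b\rho$, where $\rho:p\to Z$ has a section with components $\sigma_n:Z\to Y$. For large $n$, the morphism $\rho$ has a representative $\rho_n$ at level $n$ with $b\rho_n=u^n$. The idempotent $e=\sigma_n\rho_n$ satisfies
\[fe=fu^n\sigma_n\rho_n=fb\rho_n=f.\]
So $\id_Y=e=rt\sigma_{n+1}\rho_n$, and $r$ is a split epimorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fact}]
The factorization of an idempotent splits it, and $P_X$ is the poset of subobjects of $X$ in $\cC$. By Theorem~\ref{thm:main}, we must show that (SUP)(i) implies (SUP)(ii). Let $p$ be a tower.

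Suppose that $p$ is Mittag-Leffler. Any $x:p\to X$ factors as $m\rho$, where the monomorphism $m$ generates the least element of $\tp(x)$. Then $\tp(\rho)$ contains only the maximal sieve. By Lemma~\ref{lem:split}, $p$ is split.

Suppose now that $x:p\to X$ has a non-principal type. We show that $x$ is monic. Let $x=gy$ with $y:p\to Y$, and let $\im(h)$ be a cut of $\tp(y)$. Factor $gh=me$, where $m$ is monic and $e$ has a section $t$. Then $g_!\im(ht)=\im(m)$ belongs to $\tp(x)$. Since $\tp(x)$ is non-principal, $\im(ht)$ is not a lower bound of $\tp(y)$, and so it belongs to $\tp(y)$. Thus $y=htw$ and $x=mw$ for some $w$. As $m$ remains monic in $\Pro(\cC)$, the equality $x\alpha=x\beta$ implies $y\alpha=y\beta$. This applies to $y=\pi_n$ for all large $n$, so $\alpha=\beta$.
\end{proof}

\section{Concluding remarks}

The two parts of (SUP) are independent. Every poset satisfies (ii). The monoid in \cite[\S3]{Mar} satisfies (i) but has a Mittag-Leffler tower that is not split, so it fails (ii) by Theorem~\ref{thm:main} and Lemma~\ref{lem:ML}. Outside the Artinian case, (ii) can also fail for a reason that endomorphisms do not detect.

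\begin{exmp}
To the chain $0\leftarrow1\leftarrow2\leftarrow\cdots$, add an object $W$ which receives only its identity, with $\Hom(W,n)=\{0,1\}^n$ and composition given by truncation. Each $P_n$ is a descending sequence with a finite antichain below all its terms, so (i) holds. The tower $p$ formed by the chain is not Mittag-Leffler, hence not split. It is not bounded either, since $\Hom(W,p)=\{0,1\}^\NN$ while all hom-sets of the category are finite.
\end{exmp}

It is natural to ask whether the word ``stably'' can be removed from Theorem~\ref{thm:main}, as it can for posets. The answer is negative. In fact, two categories can have the same slices and the same endomorphism monoids while only one is universally of presheaf type.

\begin{exmp}\label{ex:unsliced}
Let $\{1,e\}$ be the monoid with $e^2=e$. Let $\cC$ have the natural numbers as objects and, besides identities, two morphisms $m\to n$ for each $m>n$, labeled $1$ and $e$. Composition multiplies labels. Write $t_n,e_n:n+1\to n$ for the morphisms labeled $1$ and $e$.

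We show that $\cC$ is universally of presheaf type. Let $J$ be a topology. An object $n$ which is not $J$-irreducible is covered by $t_n$ and $e_n$. So if there are infinitely many $J$-irreducible objects, $J$ is rigid. Otherwise, there is $N$ such that no $n\ge N$ is $J$-irreducible. Such an $n$ is covered by the two morphisms $n+2\to n$, which factor through the monomorphism $t_n$. Hence every sheaf inverts $t_n$ for $n\ge N$.

Since $t_ne_{n+1}=e_nt_{n+1}=e_ne_{n+1}$, the presheaves inverting these $t_n$ form a category equivalent to $\PSh(\cC_N)$. Here $\cC_N$ is the full subcategory on $\{0,\dots,N\}$ with an endomorphism of $N$ labeled $e$ adjoined. Sheafification restricts to a left exact reflection of this category onto $\Sh(\cC,J)$, which is thus a subtopos of $\PSh(\cC_N)$. The Cauchy completion of $\cC_N$ is finite, so $\Sh(\cC,J)$ is a presheaf topos by (C1).

On the other hand, the morphisms $2n\to0$ labeled $1$ and the morphisms $2n+1\to0$ labeled $e$ form a ladder in $P_0$. By Lemma~\ref{lem:forbidden}, $\cC_{/0}$ is not universally of presheaf type. Yet in both $\cC$ and $\cC_{/0}$, every slice is isomorphic to $\cC_{/0}$ and every endomorphism is an identity.
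\end{exmp}

An exact criterion for the unsliced property would therefore have to take into account how the slices are glued together. We leave this question open.

\end{document}
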